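\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cofD}{{\textstyle\cof_{\calD}}}
\newcommand{\detD}{{\textstyle\det_{\calD}}}
\newcommand{\inertia}{\operatorname{inertia}}
\newcommand{\inertiaD}{\inertia_{\calD}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
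\newcommand{\be}{{\bf e}}
\newcommand{\bone}{{\bf 1}}
\newcommand{\trans}{^\top}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{On the distance matrices of chordal graphs\\ and clique sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Lin showed that the distance matrix of a CP graph is congruent over the integers to a matrix depending only on the parameters of the graph. This paper extends their reduction to all connected chordal graphs, and shows that the congruence class is determined by the numbers $\max\{|Q\cap Q'|,1\}$, where $Q$ and $Q'$ range over the maximal cliques. An invariance theorem is also proved for arbitrary graphs glued along cliques. It follows that the distance determinant of a $k$-tree is determined by its underlying tree exactly when $k\leq 2$. The distance determinant, the distance inertia, and the length of an optimal Graham--Pollak addressing are found for every connected outerplanar graph.
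\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple connected graph on $n\geq 2$ vertices, and $\calD(G)=[\dist_G(i,j)]$ is its \emph{distance matrix}. For a symmetric matrix $A$, let $\cof(A)$ be the sum of its cofactors. Let $\inertia(A)=(n_+,n_-,n_0)$ count its positive, negative, and zero eigenvalues, and let $\sig(A)=n_+-n_-$. The determinant, cofactor sum, and inertia of $\calD(G)$ are denoted by $\detD(G)$, $\cofD(G)$, and $\inertiaD(G)$. Integer matrices $A$ and $A'$ are \emph{$\ZZ$-congruent} if $A'=E\trans AE$ for an integer matrix $E$ with $\det(E)=\pm1$. They then share their determinant, inertia, and Smith normal form.

Graham and Pollak \cite{GP71} found that all trees of order $n$ have the same distance determinant. Graham, Hoffman, and Hosoya \cite{GHH77} expressed $\detD(G)$ and $\cofD(G)$ through the blocks of $G$. Cheng and Lin \cite{CL18} asked for similar results on graphs with no cut-vertex. They introduced the CP graphs, a family of interval graphs, and their main theorem \cite[Theorem~2.13]{CL18} makes the distance matrix of a CP graph $\ZZ$-congruent to a matrix determined by a sequence of clique sizes. They also treated a CP graph attached to an edge of another graph, and gave closed formulas for the $2$-clique paths, which include the linear $2$-trees. Other known formulas cover unicyclic graphs \cite{BKN05}, graphs whose blocks are cliques and cycles \cite{CK19}, and graphs whose blocks are at most bicyclic \cite{DGSSD19}. The distance inertia has been studied for block graphs \cite{LLL15} and threshold graphs \cite{ST26}. What does the distance determinant of a general chordal graph, or of a general graph glued along cliques, depend on?

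Section~\ref{sec:chordal} extends the main theorem of \cite{CL18} to every connected chordal graph, with an explicit congruence (Theorem~\ref{thm:chordal}). Section~\ref{sec:attach} proves an invariance theorem in which the glued pieces are arbitrary (Theorem~\ref{thm:main}). It contains the independence statements of \cite{GHH77} and \cite{CL18}. For chordal graphs, the same method gives formulas for $\detD$, $\cofD$, and $\inertiaD$ in terms of the numbers $\max\{|Q\cap Q'|,1\}$ for maximal cliques $Q,Q'$ (Corollaries~\ref{cor:formula} and \ref{cor:pattern}). Another consequence is that the two ways of gluing any two graphs along given edges produce $\ZZ$-congruent distance matrices (Corollary~\ref{cor:twist}). The closest earlier result to this one is Leinster's theorem that such a twist preserves the magnitude of a graph \cite{Leinster19}; see also \cite{Roff22}. Examples~\ref{ex:ktree} and \ref{ex:twist} show that the edge cannot be replaced by a larger clique or by two nonadjacent vertices. Section~\ref{sec:cct} extends the closed formulas from paths of cliques to trees of cliques and odd cycles.

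The last section concerns the addressing problem. An \emph{addressing} of $G$ gives each vertex a word of a fixed length over $\{0,1,*\}$, so that $\dist_G(x,y)$ is the number of positions at which one of the two words has $0$ and the other has $1$. The least possible length $N(G)$ satisfies
\begin{equation}\label{eq:GPW}
\max\{n_+,n_-\}\leq N(G)\leq n-1,
\end{equation}
where $\inertiaD(G)=(n_+,n_-,n_0)$; see \cite{GP71} and \cite{Winkler83}. Cheng and Lin proved $N(G)=n-1$ when the blocks of $G$ are $2$-clique paths. Section~\ref{sec:address} shows that the lower bound is attained on a class containing these graphs and all connected outerplanar graphs.

We write $I$, $J$, $\bone$, and $\be_i$ for the identity matrix, the all-one matrix, the all-one vector, and the standard basis vectors. A symmetric matrix $A$ is identified with the quadratic form $A[x]=x\trans Ax$. Recall that
\[
\det(A+\lambda J)=\det(A)+\lambda\cof(A),\qquad
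\det\begin{bmatrix}A&\bone\\ \bone\trans&0\end{bmatrix}=-\cof(A).
\]
The distance between two vertex sets is the least distance between their members. Standard facts on chordal graphs can be found in \cite{BP93}. Results of \cite{CL18} are numbered as in the arXiv version of May 2018.

\section{The chordal graphs and their distance matrices}
\label{sec:chordal}

A graph is chordal if and only if its vertices can be numbered $1,\ldots,n$ so that each set
\[W_k=\{j<k: j\text{ is adjacent to }k\}\]
is a clique. Fix a connected chordal graph $G$ with such a numbering.

\begin{obs}\label{obs:valley}
No interior vertex of a shortest path is larger than both of its neighbors on the path, since these would be adjacent. So the labels along a shortest path first decrease and then increase, where either part may be empty. In particular, for $k\geq2$ the set $W_k$ is nonempty, and
\[\dist(x,k)=1+\dist(x,W_k)\quad\text{for all }x<k.\]
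\end{obs}

\begin{defn}
Let $a_k=\min W_k$ for $k\geq 2$. The \emph{reduced graph} $H$ has vertices $2,\ldots,n$, and $j<k$ are adjacent in $H$ when
\begin{itemize}
\item $j\in W_k\setminus\{a_k\}$, or
\item $W_j\cap W_k$ is nonempty and contains neither $a_j$ nor $a_k$.
\end{itemize}
Let $B=2I+A(H)$, where $A(H)$ is the adjacency matrix of $H$. The \emph{reducing matrix} $E$ has first column $\be_1$, and $k$-th column $\be_k-\be_{a_k}$ for $k\geq2$.
\end{defn}

\begin{exam}\label{ex:sun}
Take the triangle $\{1,2,3\}$ and let $W_4=\{1,2\}$, $W_5=\{1,3\}$, and $W_6=\{2,3\}$. This $2$-tree is not a CP graph. Its reduced graph has the edges $23$, $24$, $35$, $36$ of the first kind and the edge $56$ of the second kind. Here $\det(B)=6$ and $\cof(B)=8$, while $\cofD(G)=-6$ and $\detD(G)=-8$.
\end{exam}

The next lemma takes the place of \cite[Lemma~2.10]{CL18}.

\begin{lem}\label{lem:gap}
Let $C$ be a nonempty clique, let $a=\min C$, and define
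\[g_C(x)=\dist(x,a)-\dist(x,C)\in\{0,1\}.\]
\begin{enumerate}[label={\rm(\roman*)}]
\item If $g_C(x)=1$, then every shortest path from $x$ to $C$ is decreasing, and $x>a$.
\item Let $j\geq2$. Then $g_C(j)-g_C(a_j)=1$ if $j\in C\setminus\{a\}$, or if $W_j\cap C$ is nonempty and contains neither $a_j$ nor $a$. Otherwise $g_C(j)=g_C(a_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The path ends at some $c\in C$ with $c>a$. If its last step came from a vertex $c'<c$, then $c',a\in W_c$. This would give $\dist(c',a)\leq1$ and $g_C(x)=0$. Hence the path is decreasing by Observation~\ref{obs:valley}, and $x\geq c>a$.

(ii) Suppose first that $j\in C$ or $a\in W_j$. Then $a_j\leq a$, so $g_C(a_j)=0$ by (i). Also $g_C(j)=1$ exactly when $j\in C\setminus\{a\}$. This agrees with the claim, since $W_j\cap C$ is empty or contains $a$.

Suppose next that $j\notin C$, $a\notin W_j$, and there is some $c\in W_j\cap C$. Then $a<c<j$ and $j$ is not adjacent to $a$, so $g_C(j)=1$. If $a_j\in C$, then $g_C(a_j)=1$ because $a_j\neq a$. If $a_j\notin C$, then $a_j$ and $a$ are distinct members of $W_c$, so they are adjacent and $g_C(a_j)=0$.

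It remains to show that $g_C(j)=g_C(a_j)$ when $j\notin C$ and $W_j\cap C=\varnothing$. If $g_C(j)=1$, take a shortest path $j=v_0>v_1>\cdots>v_\ell$ to $C$. Here $\ell\geq2$. Either $a_j=v_1$ or $a_j,v_2\in W_{v_1}$, so $\dist(a_j,v_2)\leq1$. Thus
\[\dist(a_j,C)\leq\ell-1\quad\text{and}\quad\dist(a_j,a)\geq\dist(j,a)-1=\ell,\]
which gives $g_C(a_j)=1$. Conversely, if $g_C(a_j)=1$, then $a<a_j$ by (i). Applying (i) to the clique $W_j$ gives $\dist(a,W_j)=\dist(a,a_j)$. Therefore
\[\dist(j,a)=1+\dist(a_j,a)=2+\dist(a_j,C)>\dist(j,C),\]
and $g_C(j)=1$.
\end{proof}

\begin{thm}\label{thm:chordal}
For every connected chordal graph $G$,
\[E\trans\calD(G)E=\begin{bmatrix}0&\bone\trans\\ \bone&-B\end{bmatrix}.\]
Consequently, $\detD(G)=(-1)^{n-1}\cof(B)$ and $\cofD(G)=(-1)^{n-1}\det(B)$.
\end{thm}
\begin{proof}
The diagonal entries are $0,-2,\ldots,-2$. By Observation~\ref{obs:valley},
\[\be_x\trans\calD(G)(\be_k-\be_{a_k})=1-g_{W_k}(x)\quad\text{for }x<k.\]
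By Lemma~\ref{lem:gap}(i), $g_{W_k}(1)=0$, which gives the first row. For $2\leq j<k$, the $j,k$-entry is $g_{W_k}(a_j)-g_{W_k}(j)$. By Lemma~\ref{lem:gap}(ii), this is $-1$ if $j$ and $k$ are adjacent in $H$, and $0$ otherwise. The two formulas follow from $\det(E)=1$ and $E\trans JE=\be_1\be_1\trans$.
\end{proof}

\begin{rem}
In a CP graph, $W_k=\{a_k\}\cup\{b_k,\ldots,k-1\}$, where the numbers $b_k$ are fixed by the parameters. Moreover, a vertex of $W_k$ smaller than $j<k$ lies in $W_j$ \cite[Lemma~2.8]{CL18}. So a nonempty set $W_j\cap W_k$ contains $a_k$, and the edges of $H$ are just the pairs $jk$ with $b_k\leq j<k$. The reducing matrix of \cite{CL18} is $E$ times a matrix depending only on $n$. Thus \cite[Theorem~2.13]{CL18} is a special case of Theorem~\ref{thm:chordal}.
\end{rem}

\section{Attaching graphs along cliques}
\label{sec:attach}

From now on $G$ need not be chordal.

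\begin{defn}
A \emph{clique decomposition} of $G$ is a tree $T$ together with a \emph{bag} $V_t\subseteq V(G)$ for each node $t$, such that
\begin{enumerate}
\item every vertex and every edge of $G$ lies in some bag;
\item the nodes whose bags contain a given vertex form a subtree; and
\item for each edge $e=st$ of $T$, the set $V_e=V_s\cap V_t$ is a nonempty clique.
\end{enumerate}
Let $G_t=G[V_t]$ and $\calI=V(T)\cup E(T)$. Put $\varepsilon_i=1$ for $i\in V(T)$ and $\varepsilon_i=-1$ for $i\in E(T)$.
\end{defn}

Let $\calK$ be the set of all cliques of $G$, including $\varnothing$, and let $\calK_2$ be the set of cliques with at least two vertices. For a finite set $X$, define
\[\kappa(X)=\max\{|X|,1\}-1=\sum_{\rho\subseteq X,\ |\rho|\geq2}(-1)^{|\rho|}.\]

\begin{obs}\label{obs:td}
The following are immediate from the usual properties of tree decompositions.
\begin{enumerate}[label={\rm(\roman*)}]
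\item The clique $V_e$ separates the bags on the two sides of $e$. Hence distances in $G_t$ agree with distances in $G$.
\item For $i,j\in\calI$, we have $V_i\cap V_j=V_s\cap V_t$, where $s$ and $t$ are the ends of the smallest path of $T$ containing $i$ and $j$.
\item The nodes whose bags contain a clique $\rho$ form a nonempty subtree, so $\sum_{i:\,\rho\subseteq V_i}\varepsilon_i=1$. In particular,
\[\sum_{\rho\in\calK_2}(-1)^{|\rho|}=\sum_{i\in\calI}\varepsilon_i\kappa(V_i)=n-1,\]
where in the first equality we assume that all bags are cliques, and in the second we assume nothing.
\end{enumerate}
\end{obs}

\begin{defn}\label{def:similar}
Let $(V_t)$ and $(V_t')$ be clique decompositions of $G$ and $G'$ over the same tree $T$. Let $P$ be a set of nodes such that $V_t$ and $V_t'$ are cliques for all $t\notin P$. The decompositions are \emph{similar} if, for some such $P$, the following hold.
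\begin{enumerate}[label={\rm(S\arabic*)}]
\item $\kappa(V_s\cap V_t)=\kappa(V_s'\cap V_t')$ for all nodes $s$ and $t$, including $s=t$.
\item There is a bijection $\psi:\bigcup_{t\in P}E(G_t)\to\bigcup_{t\in P}E(G_t')$ that is induced on each $E(G_t)$, $t\in P$, by an isomorphism $\varphi_t:G_t\to G_t'$. For every node $s$, an edge lies in $V_s$ if and only if its image under $\psi$ lies in $V_s'$.
\end{enumerate}
\end{defn}

Note that the isomorphisms $\varphi_t$ need not agree on shared vertices, and that (S2) is vacuous when $P=\varnothing$. Theorem~\ref{thm:main} will show that similar decompositions give $\ZZ$-congruent distance matrices.

An integer matrix is \emph{unimodular} if its determinant is $\pm1$. For symmetric integer matrices, write $X\sim Y$ if $X\oplus U$ and $Y\oplus U'$ are $\ZZ$-congruent for some unimodular symmetric $U$ and $U'$. This is an equivalence relation, and it preserves the nullity and the absolute value of the determinant.

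We use the following result of Nikulin \cite[Theorem~1.11.3 and Corollary~1.13.3]{Nikulin80}. \emph{Let $L$ and $L'$ be nondegenerate even lattices with the same inertia and isomorphic discriminant bilinear forms. If $L$ is indefinite and $L^*/L$ can be generated by $\operatorname{rank}(L)-2$ elements, then $L$ and $L'$ are isometric.}

\begin{lem}\label{lem:cancel}
Suppose $X\sim Y$, and $X$ and $Y$ have the same order and signature. Then they have the same inertia and determinant. If both are distance matrices of graphs, then they are $\ZZ$-congruent.
\end{lem}
\begin{proof}
The order, nullity, and signature determine the inertia, and hence the sign of the determinant. For the last claim, split off the radicals to obtain nondegenerate lattices $L$ and $L'$. They are even, since distance matrices have zero diagonal. Their discriminant bilinear forms are isomorphic, since unimodular summands do not affect these forms. The two ends of an edge span a copy of $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, which is unimodular and so is an orthogonal summand of $L$. Thus Nikulin's result applies.
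\end{proof}

The main step is to enlarge the distance matrix from vertices to cliques. On $\Lambda=\ZZ^{\calK}$, define a symmetric form $\Delta$ by
\[\Delta(\sigma,\tau)=\dist(\sigma,\tau),\qquad\Delta(\sigma,\varnothing)=1,\qquad\Delta(\varnothing,\varnothing)=0,\]
where $\sigma,\tau\neq\varnothing$. For $X\subseteq V(G)$, let $\Lambda_X$ be spanned by the cliques contained in $X$, and let $\Delta_X$ be the restriction of $\Delta$ to it. We abbreviate the subscript $V_i$ to $i$. Given integer variables $z$ and $y_\rho$ for $\rho\in\calK_2$, define a linear functional $f$ on $\Lambda$ by
\[f(\varnothing)=z,\qquad f(\sigma)=\sum_{\rho\subseteq\sigma,\ |\rho|\geq2}y_\rho\quad(\sigma\neq\varnothing).\]

The first claim of the next lemma is a variant of the unimodularity of connection matrices \cite{Knill20}. The subsequent assembly, in which bags are added and separators are subtracted, follows a pattern familiar from decomposable graphical models \cite{Lauritzen96}.

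\begin{lem}\label{lem:clique}
Let $S$ be a nonempty clique. Then $\Delta_S$ is unimodular with signature $0$. Regarding $f$ as a vector indexed by the subsets of $S$, we have
\[\Delta_S^{-1}[f]=\sum_{\rho\subseteq S,\ |\rho|\geq2}(-1)^{|\rho|}y_\rho^2+(f(S)+z)^2-z^2.\]
\end{lem}
\begin{proof}
Let $Y$ be the unitriangular matrix whose $\rho,\sigma$-entry is $1$ if $\rho\subseteq\sigma\subseteq S$, and $0$ otherwise. The matrix $\Omega=Y\trans\diag((-1)^{|\rho|})Y$ is unimodular with signature $0$. Its $\sigma,\tau$-entry is $1$ if $\sigma\cap\tau=\varnothing$, and $0$ otherwise. Hence $\Delta_S=\Omega-\be_\varnothing\be_\varnothing\trans$ and $\Omega\be_S=\be_\varnothing$. Since $S\neq\varnothing$, multiplying out gives
\[(\Omega-\lambda\be_\varnothing\be_\varnothing\trans)^{-1}=\Omega^{-1}+\lambda\be_S\be_S\trans\quad\text{for all real }\lambda.\]
So $\Delta_S$ has an integer inverse, and by continuity it has the signature of $\Omega$. Finally, $f=Y\trans y+z\be_\varnothing$, where $y_\rho=0$ for $|\rho|\leq 1$. Thus
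\[\Omega^{-1}[f]=\sum_\rho(-1)^{|\rho|}y_\rho^2+2zf(S),\]
and adding $f(S)^2$ gives the formula.
\end{proof}

\begin{lem}\label{lem:split}
Root $T$ at a node $r$. For $t\neq r$, let $e(t)$ be the edge from $t$ to its parent, and let $\Lambda_t^\circ$ be the orthogonal complement of $\Lambda_{e(t)}$ in $\Lambda_t$. Then there are orthogonal decompositions
\[\Lambda_t=\Lambda_{e(t)}\oplus\Lambda_t^\circ\quad\text{and}\quad\Lambda=\Lambda_r\oplus\bigoplus_{t\neq r}\Lambda_t^\circ.\]
\end{lem}
\begin{proof}
The first holds because $\Delta_{e(t)}$ is unimodular. For the second, add the bags one at a time, parents first. Let $X$ be the union of the bags before $V_t$, and let $S=V_{e(t)}=X\cap V_t$. For a nonempty clique $\sigma\subseteq V_t$, put $h=\dist(\sigma,S)$, and let $A$ be the set of vertices of $S$ at distance $h$ from $\sigma$. Every path from $\sigma$ to $X$ meets the clique $S$, so
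\[\dist(\sigma,\tau)=h+\dist(A,\tau)\]
for every nonempty clique $\tau\subseteq X$. Therefore $\be_\sigma-\be_A-h\be_\varnothing$ is orthogonal to $\Lambda_X$. For $\sigma\not\subseteq S$, these vectors form a basis of a complement of $\Lambda_S$ in $\Lambda_t$, which must be $\Lambda_t^\circ$. Each clique in $X\cup V_t$ lies in $X$ or in $V_t$, so $\Lambda_{X\cup V_t}=\Lambda_X\oplus\Lambda_t^\circ$, and the sum is orthogonal.
\end{proof}

Now let $P$ be a set of nodes outside of which all bags are cliques, and let $\calI_0=\calI\setminus P$. For $\rho\in\calK_2$, let $p_\rho$ be the number of $t\in P$ with $\rho\subseteq V_t$. Let $\calC$ be the set of $\rho\in\calK_2$ with $p_\rho>0$. Introduce variables $u_i$ for $i\in\calI_0$, and put $w_\rho=\sum_{i\in\calI_0,\ \rho\subseteq V_i}u_i$. Define
\begin{align*}
\Theta={}&\sum_{t\in P}\bigl(\Delta[c_t]-2f(c_t)\bigr)
+\sum_{\rho\in\calC}\Bigl((-1)^{|\rho|}\bigl((p_\rho-1)y_\rho^2-w_\rho^2\bigr)-2y_\rho w_\rho\Bigr)\\
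&+\sum_{i\in\calI_0}(\varepsilon_iu_i^2-2zu_i)+\sum_{i,j\in\calI_0}\kappa(V_i\cap V_j)u_iu_j+(1-|P|)z^2.
\end{align*}
This is a quadratic form in the variables $c_t\in\Lambda_t$ $(t\in P)$, $y_\rho$ $(\rho\in\calC)$, $u_i$ $(i\in\calI_0)$, and $z$. Let $\Theta_0$ be its restriction to $z=0$. Also let
\[\widehat\calD=\begin{bmatrix}\calD(G)&\bone\\ \bone\trans&0\end{bmatrix}
\quad\text{and}\quad
\delta=1-|P|+\sum_{\rho\in\calK_2\setminus\calC}(-1)^{|\rho|}.\]

\begin{lem}\label{lem:reduce}
We have $\calD(G)\sim\Theta$ and $\widehat\calD\sim\Theta_0$. Moreover,
\[\sig(\calD(G))=\sig(\Theta)-\delta\quad\text{and}\quad\sig(\widehat\calD)=\sig(\Theta_0)-\delta.\]
\end{lem}
\begin{proof}
Consider the form $\Phi=\Delta[c]-2f(c)$ in the variables $c\in\Lambda$, $y$, and $z$.

First we compare $\Phi$ with $\calD(G)$. The values $f(\sigma)$, $\sigma\in\calK_2$, arise from $y$ by a unitriangular substitution, so we may use them as variables. Split $c$ into $c_\varnothing$, its part $x$ on single vertices, and its part $c'$ on $\calK_2$. For some integer linear forms $\ell_\sigma$,
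\[\Phi=\calD(G)[x]+2c_\varnothing(\bone\trans x-z)+\Delta[c']-2\sum_{\sigma\in\calK_2}c'_\sigma\bigl(f(\sigma)-\ell_\sigma(x,c_\varnothing)\bigr).\]
After shifting each $f(\sigma)$ by $\ell_\sigma$, the last two terms form a summand $\left[\begin{smallmatrix}*&-I\\-I&0\end{smallmatrix}\right]$, which is unimodular with signature $0$. The first two terms give $\calD(G)\oplus\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ if $z$ is free, and $\widehat\calD$ if $z=0$. So it suffices to show that $\Phi\sim\Theta$ and $\sig(\Phi)=\sig(\Theta)-\delta$, by substitutions that fix $z$.

Given $c_t\in\Lambda_t$ for all nodes $t$, write $c_t=c_{e(t)}+c_t^\circ$ for $t\neq r$, and put $c=c_r+\sum_{t\neq r}c_t^\circ$. By Lemma~\ref{lem:split}, this change of variables is invertible over $\ZZ$, and
\[\Phi+\sum_{e\in E(T)}\bigl(\Delta[c_e]-2f(c_e)\bigr)=\sum_{t\in V(T)}\bigl(\Delta[c_t]-2f(c_t)\bigr).\]
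For $i\in\calI_0$, Lemma~\ref{lem:clique} lets us complete the square over $\ZZ$:
\[\Delta[c_i]-2f(c_i)=\Delta_i[c_i-\Delta_i^{-1}f]-\Delta_i^{-1}[f].\]
Move the terms $\Delta_e^{-1}[f]$ to the right side, and discard the summands $\Delta_i$, which are unimodular with signature $0$. Then $\Phi\sim\Psi$ and $\sig(\Phi)=\sig(\Psi)$, where
\[\Psi=\sum_{t\in P}\bigl(\Delta[c_t]-2f(c_t)\bigr)-\sum_{i\in\calI_0}\varepsilon_i\Delta_i^{-1}[f].\]
By Lemma~\ref{lem:clique} and Observation~\ref{obs:td}(iii),
\[-\sum_{i\in\calI_0}\varepsilon_i\Delta_i^{-1}[f]
=\sum_{\rho\in\calK_2}(-1)^{|\rho|}(p_\rho-1)y_\rho^2-\sum_{i\in\calI_0}\varepsilon_i(f(V_i)+z)^2+(1-|P|)z^2.\]

Next add the summand $\diag(\varepsilon_i)_{i\in\calI_0}$, which has signature $1-|P|$, in the variables $u_i-\varepsilon_i(f(V_i)+z)$. This replaces the middle sum, with its minus sign, by
\[\sum_{i\in\calI_0}(\varepsilon_iu_i^2-2zu_i)-2\sum_{\rho\in\calK_2}y_\rho w_\rho.\]
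For $\rho\notin\calC$, the variable $y_\rho$ now occurs only in
\[-(-1)^{|\rho|}y_\rho^2-2y_\rho w_\rho=-(-1)^{|\rho|}\bigl(y_\rho+(-1)^{|\rho|}w_\rho\bigr)^2+(-1)^{|\rho|}w_\rho^2.\]
Discard the first square on the right for each such $\rho$. Since
\[\sum_{\rho\in\calK_2}(-1)^{|\rho|}w_\rho^2=\sum_{i,j\in\calI_0}\kappa(V_i\cap V_j)u_iu_j,\]
the remaining form is $\Theta$. The last two steps increased the signature by $\delta$.
\end{proof}

\begin{thm}\label{thm:main}
If two connected graphs $G$ and $G'$ have similar clique decompositions, then $\calD(G)$ and $\calD(G')$ are $\ZZ$-congruent, and $\cofD(G)=\cofD(G')$. In particular, $\detD(G)=\detD(G')$ and $\inertiaD(G)=\inertiaD(G')$.
\end{thm}
\begin{proof}
By (S1) and Observation~\ref{obs:td}, the two graphs have the same order and the same numbers $\kappa(V_i\cap V_j)$ for $i,j\in\calI$.

For $\rho\in\calC$, choose $t\in P$ with $\rho\subseteq V_t$ and put $\psi(\rho)=\varphi_t(\rho)$. This set is the union of the images of the edges in $\rho$, so it does not depend on $t$. The same construction applies to $\psi^{-1}$, so we obtain a size-preserving bijection $\calC\to\calC'$. By (S2), $\rho\subseteq V_i$ if and only if $\psi(\rho)\subseteq V_i'$, for every $i\in\calI$. Hence $p_\rho$ and $w_\rho$ are preserved. By Observation~\ref{obs:td}(i), $\varphi_t$ carries $\Delta_t$ to $\Delta_t'$ for $t\in P$. After renaming the variables by $\varphi_t$ and $\psi$, we therefore have $\Theta=\Theta'$.

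A clique $\rho\in\calK_2\setminus\calC$ lies only in sets $V_i$ with $i\in\calI_0$, and these sets are cliques. So Observation~\ref{obs:td}(iii) gives
\[\sum_{\rho\in\calK_2\setminus\calC}(-1)^{|\rho|}
=\sum_{i\in\calI_0}\varepsilon_i\Bigl(\kappa(V_i)-\sum_{\rho\in\calC,\ \rho\subseteq V_i}(-1)^{|\rho|}\Bigr),\]
and thus $\delta=\delta'$. Lemmas~\ref{lem:reduce} and \ref{lem:cancel} now show that the distance matrices are $\ZZ$-congruent and that $\det(\widehat\calD)=\det(\widehat\calD')$. The latter says that $\cofD(G)=\cofD(G')$.
\end{proof}

A connected graph is chordal exactly when it has a clique decomposition whose bags are all cliques. In this case $\Theta$ is particularly simple.

\begin{cor}\label{cor:formula}
Let $G$ have a clique decomposition with $m$ bags, all of them cliques. Define the $(2m-1)\times(2m-1)$ matrix
\[R=\diag(\varepsilon_i)+\bigl[\kappa(V_i\cap V_j)\bigr]_{i,j\in\calI}.\]
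Then
\[\detD(G)=(-1)^{n-m}\det(R-J),\qquad\cofD(G)=(-1)^{n-m}\det(R),\]
and $\inertiaD(G)=\inertia(R-J)+(1-m,\,n-m,\,0)$.
\end{cor}
\begin{proof}
Take $P=\varnothing$. Then $\delta=n$ by Observation~\ref{obs:td}(iii), and
\[\Theta_0=R[u],\qquad\Theta=(R-J)[u]+(z-\bone\trans u)^2.\]
By Lemma~\ref{lem:reduce}, $\calD(G)\sim R-J$ and $\sig(\calD(G))=\sig(R-J)+1-n$. Comparing the orders gives the inertia, and then the sign of the determinant. Likewise $\widehat\calD\sim R$, and $\widehat\calD$ has $n-m+1$ more negative eigenvalues than $R$. This gives $\cofD(G)=-\det(\widehat\calD)=(-1)^{n-m}\det(R)$.
\end{proof}

\begin{cor}\label{cor:pattern}
Let $G$ and $G'$ be connected chordal graphs with maximal cliques $Q_1,\ldots,Q_m$ and $Q_1',\ldots,Q_m'$. Suppose
\[\max\{|Q_s\cap Q_t|,1\}=\max\{|Q_s'\cap Q_t'|,1\}\quad\text{for all }s,t.\]
Then $\calD(G)$ and $\calD(G')$ are $\ZZ$-congruent, and $\cofD(G)=\cofD(G')$.
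\end{cor}
\begin{proof}
Every maximum spanning tree for the weights $|Q_s\cap Q_t|$ gives a clique decomposition of $G$ \cite{BP93}. Run Kruskal's algorithm for both graphs, making the same choices while the weights are at least $2$. The two resulting trees share a forest $F$, and their other edges have weight $1$.

In either graph, $\kappa(V_i\cap V_j)=0$ unless $i$ and $j$ belong to one component of $F$. Within a component these numbers agree for the two graphs, by Observation~\ref{obs:td}(ii). So the graphs have the same matrix $R$, and the same order by Observation~\ref{obs:td}(iii). Now apply Lemma~\ref{lem:cancel}, using Corollary~\ref{cor:formula} and the relation $\calD(G)\sim R-J$ from its proof.
\end{proof}

\begin{cor}\label{cor:twist}
Let $G_1,\ldots,G_m$ be connected graphs, and let $T$ be a tree on $\{1,\ldots,m\}$. For each edge $st$ of $T$, prescribe one of two operations: identify some vertex of $G_s$ with some vertex of $G_t$, or identify a specified edge of $G_s$ with a specified edge of $G_t$. Then $\cofD$ and the $\ZZ$-congruence class of the distance matrix of the resulting graph depend neither on the vertices chosen nor on the directions in which the edges are identified.
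\end{cor}
\begin{proof}
Take $P=V(T)$. Two different bags share at most two vertices, and they share two exactly when they share an edge. Which edges become equal is fixed by the prescription. So any two outcomes satisfy (S1) and (S2), with each $\varphi_t$ the identity map of $G_t$.
\end{proof}

\begin{rem}
In a CP graph, the cliques $Q_k=W_k\cup\{k\}$, $k\geq2$, form a clique decomposition over a path, and $\kappa(Q_j\cap Q_k)=\max\{j-b_k+1,0\}$ for $j\leq k$. These numbers do not involve the choices $a_k$, which explains the invariance found in \cite{CL18}. If a graph $G_0$ is attached along $Q_2=\{1,2\}$, add $V(G_0)$ as the only bag in $P$. Then Theorem~\ref{thm:main} gives \cite[Theorem~3.5]{CL18}.
\end{rem}

The \emph{underlying tree} of a $k$-tree records the incidences between its cliques of sizes $k$ and $k+1$. For $k\leq2$, it determines the numbers in Corollary~\ref{cor:pattern}. Hence it determines $\detD$, $\cofD$, and $\inertiaD$ for every $2$-tree. This fails for every larger $k$.

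\begin{exam}\label{ex:ktree}
Let $F_1$ be the join of $K_1$ and $P_7$, and let $F_2$ be the square of $P_8$. Both are linear $2$-trees on eight vertices. For $k\geq3$, the joins $K_{k-2}\vee F_1$ and $K_{k-2}\vee F_2$ are $k$-trees with the same underlying tree: each consists of six copies of $K_{k+1}$ glued in a path. Put $B_i=2I+A(F_i)$. Then
\[\calD(K_{k-2}\vee F_i)-J=(-I_{k-2})\oplus(J-B_i),\]
which gives
\[\detD(K_{k-2}\vee F_i)=(-1)^k\bigl((3-k)\det(B_i)+(k-4)\cof(B_i)\bigr).\]
The pair $(\det(B_i),\cof(B_i))$ is $(0,8)$ for $i=1$ and $(1,2)$ for $i=2$. So the two distance determinants are $(-1)^k8(k-4)$ and $(-1)^k(k-5)$, which are never equal. The case $k=3$ also shows that $\max\{\cdot,1\}$ cannot be replaced by $\max\{\cdot,2\}$ in Corollary~\ref{cor:pattern}.
\end{exam}

\begin{exam}\label{ex:twist}
Take a $4$-cycle $a,x,b,x'$ and add a vertex adjacent to $a$, $x$, and $x'$. Glue two copies of this graph along the nonadjacent pair $\{a,b\}$. A direct computation gives the distance determinant $128$ when $a$ is identified with $a$, and $144$ when $a$ is identified with $b$. So Corollary~\ref{cor:twist} does not extend to nonadjacent pairs.
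\end{exam}

\section{The clique-cycle trees}
\label{sec:cct}

\begin{defn}
A \emph{clique-cycle tree} is a graph $G$ with a clique decomposition such that
\begin{enumerate}
\item each $G_t$ is a cycle or a complete graph on at least two vertices;
\item each $V_e$ has at most two vertices; and
\item no edge of $G$ lies in more than two bags.
\end{enumerate}
It is \emph{basic} if every $V_e$ has two vertices and no $G_t$ is an even cycle.
\end{defn}

The $2$-clique paths of \cite{CL18} are basic clique-cycle trees in which $T$ is a path and all bags are cliques. Every connected outerplanar graph is a clique-cycle tree, with its bridges and bounded faces as the bags.

Let $G$ be basic, and color $T$ properly with black and white. For a black node, put $\omega_t=1$ if $G_t$ is complete, and $\omega_t=k$ if $G_t=C_{2k+1}$. For a white node, put $\omega_t=|V_t|-1$ or $\omega_t=k+1$, respectively. Define
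\[\omega=1+\sum_{t\in V(T)}(\omega_t-1).\]
The next lemma is in the spirit of the known $\ell_1$-embeddings of outerplanar graphs; see \cite{CDG97}. We need the exact sizes of the labels and of the ground set.

\begin{lem}\label{lem:label}
Let $G$ be a basic clique-cycle tree. Its vertices can be labeled by $\omega$-element subsets $L(x)$ of an $n$-element set $X$ so that
\begin{enumerate}[label={\rm(\roman*)}]
\item $|L(x)\sd L(y)|=2\dist(x,y)$ for all $x,y$;
\item the pairs $L(a)\sd L(b)$, $ab\in E(G)$, are distinct and form a connected graph on $X$; and
\item if an edge $ab$ lies in only one bag, then every label contains at most one element of $L(a)\sd L(b)$ when the bag is black, and at least one when it is white.
\end{enumerate}
\end{lem}
\begin{proof}
Label a black complete graph by singletons. Label a black cycle on $\ZZ/(2k+1)$ by $L(x)=\{x,\ldots,x+k-1\}$, so that the pairs in (ii) are $\{x,x+k\}$. For a white bag, take the complements. This settles the case of one bag.

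Otherwise, write $G=G'\cup G''$, where $G''$ is a leaf bag attached along an edge $ab$. This edge lies in only one bag of $G'$, whose color is opposite to that of $G''$. By induction there are labelings $L'$ and $L''$ on sets $X'$ and $X''$. Arrange that $X'\cap X''=\{i,j\}$ is the pair of $ab$ in both labelings, with $i\in L'(a)\cap L''(a)$. On $X=X'\cup X''$, define
\[L(x)=L'(x)\cup(L''(a)\setminus\{i\}),\qquad L(y)=L''(y)\cup(L'(a)\setminus\{i\})\]
for $x\in V(G')$ and $y\in V(G'')$. The two rules agree on $a$ and $b$. We have $|X|=n$, every label has $\omega$ elements, and (ii) holds.

Only the pairs $x\in V(G')$, $y\in V(G'')$ need checking in (i). Both $L(a)$ and $L(b)$ agree with $L(y)$ on $X'\setminus\{i,j\}$ and with $L(x)$ on $X''\setminus\{i,j\}$. By (iii), the traces of $L(x)$ and $L(y)$ on $\{i,j\}$ are not both empty and not both full. So for some $c\in\{a,b\}$, the label $L(c)$ agrees at every element of $X$ with $L(x)$ or with $L(y)$. Therefore
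\[|L(x)\sd L(y)|=\min_{c\in\{a,b\}}\bigl(|L(x)\sd L(c)|+|L(c)\sd L(y)|\bigr)=2\dist(x,y).\]

For (iii), take an edge of $G'$ other than $ab$. By (ii), its pair contains at most one of $i$ and $j$. So on this pair, each $L(y)$ with $y\in V(G'')$ has the same trace as $L(a)$ or $L(b)$, and the condition persists. The edges of $G''$ are handled symmetrically.
\end{proof}

\begin{thm}\label{thm:basic}
If $G$ is a basic clique-cycle tree, then
\[\detD(G)=(-1)^{n-1}\omega(n-\omega),\qquad\cofD(G)=(-1)^{n-1}n,\]
and $\calD(G)$ is negative definite on $\bone^\perp$.
\end{thm}
\begin{proof}
Let $M$ be the $n\times n$ matrix whose rows are the indicator vectors of the labels. By Lemma~\ref{lem:label}(ii), the differences of the rows generate all integer vectors with sum $0$. So the rows generate the integer vectors whose sum is divisible by $\omega$, and $|\det(M)|=\omega$. By Lemma~\ref{lem:label}(i), $\calD(G)=\omega J-MM\trans$, which is negative definite on $\bone^\perp$. Since $M\bone=\omega\bone$,
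\[\calD(G)+\lambda J=M\Bigl(\frac{\omega+\lambda}{\omega^2}J-I\Bigr)M\trans.\]
The determinant of this matrix is $(-1)^{n-1}\bigl(n(\omega+\lambda)-\omega^2\bigr)$, and both formulas follow.
\end{proof}

For $2$-clique paths, this recovers the formulas in \cite[Theorems~4.5 and 4.6]{CL18}. For two odd cycles sharing an edge, it gives the value $-n^2/4$ found in \cite{DGSSD19}.

\begin{cor}
Let $G$ be a maximal outerplanar graph with $n\geq3$. Color its triangles with two colors so that triangles sharing an edge differ, and let $\ell$ and $r$ be the sizes of the color classes. Then $\detD(G)=(-1)^{n-1}(1+\ell)(1+r)$.
\end{cor}

For instance, Example~\ref{ex:sun} has $\{\ell,r\}=\{1,3\}$, whereas a linear $2$-tree on six vertices has $\ell=r=2$. This accounts for the values $-8$ and $-9$ observed in the introduction of \cite{CL18}.

\section{Applications to the addressing problem}
\label{sec:address}

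For a clique-cycle tree $G$, let $\nu(G)$ be the sum of $|V_t|/2-1$ over the bags that induce even cycles. We remove the even cycles by embedding $G$ isometrically in a Cartesian product, a technique due to Graham and Winkler \cite{GW85}.

\begin{lem}\label{lem:product}
Let $G$ be a clique-cycle tree that is not basic. Then there are clique-cycle trees $\Gamma_1,\ldots,\Gamma_k$ of smaller order and maps $\pi_l:V(G)\to V(\Gamma_l)$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dist_G(x,y)=\sum_l\dist_{\Gamma_l}(\pi_l(x),\pi_l(y))$ for all $x,y$;
\item each edge of $\Gamma_l$ is the image of an edge of $G$ on which all the other maps are constant; and
\item $\sum_l\bigl(|V(\Gamma_l)|-1-\nu(\Gamma_l)\bigr)=n-1-\nu(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose some $V_e$ is a single vertex $v$. Let $\Gamma_1$ and $\Gamma_2$ be the two sides of $e$, and let $\pi_l$ fix $\Gamma_l$ and send all other vertices to $v$. The three properties are clear.

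Otherwise, every $V_e$ is an edge and some bag induces a cycle $C$ with edges $e_1,\ldots,e_{2k}$ in cyclic order, where $k\geq2$. At most one branch of $T$ is attached along each $e_i$. Let $H_i$ be the union of the bags in that branch, or the single bag $e_i$ if there is no branch. In either case, $e_i$ lies in exactly one bag of $H_i$.

For $1\leq l\leq k$, deleting $e_l$ and $e_{l+k}$ cuts $C$ into two arcs. Form $\Gamma_l$ from $H_l$ and $H_{l+k}$ by identifying the ends of $e_l$ and $e_{l+k}$ that lie on the same arc. This is a clique-cycle tree. Let $\pi_l$ be the natural map on $H_l$ and $H_{l+k}$. Let it send each other $H_j$ to the vertex that represents the arc containing $e_j$. Then (ii) holds. Also,
\[\sum_l|V(\Gamma_l)|=n\quad\text{and}\quad\sum_l\nu(\Gamma_l)=\nu(G)-(k-1).\]
This gives (iii), and shows that each $\Gamma_l$ is smaller than $G$.

Property (i) is clear when $x$ and $y$ lie in the same $H_i$. If $x\in H_i$ and $y\in H_j$ with $i\neq j$, then
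\[\dist_G(x,y)=\min_{a\in e_i,\ b\in e_j}\bigl(\dist_{H_i}(x,a)+\dist_C(a,b)+\dist_{H_j}(b,y)\bigr).\]
If $j=i+k$, this equals $k-1+\dist_{\Gamma_i}(\pi_i(x),\pi_i(y))$, and each of the other $k-1$ maps contributes $1$ to (i). If $e_i$ and $e_j$ are not opposite, the minimum is attained at their nearest ends $a_0$ and $b_0$, since moving either end increases $\dist_C$ by $1$. The two maps associated with $H_i$ and $H_j$ then contribute $\dist_{H_i}(x,a_0)$ and $\dist_{H_j}(b_0,y)$. The remaining maps contribute $\dist_C(a_0,b_0)$ in total.
\end{proof}

\begin{thm}\label{thm:address}
Let $G$ be a clique-cycle tree and $\nu=\nu(G)$. Then
\[\inertiaD(G)=(1,\,n-1-\nu,\,\nu)\quad\text{and}\quad N(G)=n-1-\nu.\]
\end{thm}
\begin{proof}
We show by induction on $n$ that $N(G)\leq n-1-\nu$, and that the form $\calD(G)$ on $\bone^\perp$ is negative semidefinite of rank $n-1-\nu$. For basic $G$, this follows from \eqref{eq:GPW} and Theorem~\ref{thm:basic}.

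Otherwise, apply Lemma~\ref{lem:product}. By (i), concatenating addressings of the graphs $\Gamma_l$ gives an addressing of $G$, and (iii) bounds its length. The maps $\be_x\mapsto\be_{\pi_l(x)}$ induce a linear map from $\bone^\perp$ to the direct sum of the spaces $\bone^\perp$ of the graphs $\Gamma_l$. This map is onto by (ii), because the differences along edges span each of those spaces. By (i), the form $\calD(G)$ on $\bone^\perp$ is the pullback of the direct sum of the forms $\calD(\Gamma_l)$. So it is negative semidefinite, with the rank given by (iii). This completes the induction.

It follows that $n_+\leq1$ and $n_-\geq n-1-\nu$. Since $\calD(G)$ is nonzero with trace zero, $n_+=1$. Finally, \eqref{eq:GPW} gives $n_-\leq N(G)\leq n-1-\nu$, so equality holds throughout.
\end{proof}

\begin{cor}
Let $G$ be a connected outerplanar graph whose bounded faces of even length have lengths $2k_1,\ldots,2k_h$. Then
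\[N(G)=n_-=n-1-\sum_{i=1}^h(k_i-1)\quad\text{and}\quad n_+=1.\]
If $h>0$, then $\detD(G)=0$. If $h=0$, then every block is basic, and
\[\detD(G)=(-1)^{n-1}\Bigl(\prod_\beta n_\beta\Bigr)\sum_\beta\frac{\omega_\beta(n_\beta-\omega_\beta)}{n_\beta},\]
where $\beta$ ranges over the blocks, $n_\beta$ is the order of $\beta$, and $\omega_\beta$ is its parameter $\omega$.
\end{cor}
\begin{proof}
The first two claims follow from Theorem~\ref{thm:address}. For the last, combine Theorem~\ref{thm:basic} with the formula $\detD(G)=\sum_\beta\detD(\beta)\prod_{\gamma\neq\beta}\cofD(\gamma)$ of \cite{GHH77}.
\end{proof}

The case $\nu=0$ of Theorem~\ref{thm:address} contains \cite[Theorem~5.6 and Corollary~5.7]{CL18}. For a general chordal graph, Corollary~\ref{cor:formula} computes the lower bound in \eqref{eq:GPW}, but we do not determine $N(G)$.

\end{document}
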